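# A short proof of Popov's theorems on Cohen–Macaulay modules attached to finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a module $M$ over a finite-dimensional algebra $A$, Popov attached the cokernel $F(M)$ of a row of $l$ generic elements of $A$. For $l\ge2$ he proved that $F$ is exact if and only if $A$ is maximally central, and he determined when $F(M)$ is Cohen–Macaulay. We give short proofs of his theorems over an arbitrary field. The direct theorem follows from a linear change of variables. The converse follows from an elementary splitting lemma and a restriction to one affine subspace.

## 1. Introduction

Let $k$ be a field, $A$ a finite-dimensional associative unital $k$-algebra, and $l\ge1$. All $A$-modules are finite-dimensional left modules, and unadorned tensor products are over $k$. Let $R=\operatorname{Sym}((A^l)^*)$ be the coordinate ring of the affine space $A^l$. The $l$ projections $A^l\to A$ define *generic elements* $X_1,\dots,X_l\in R_1\otimes A$. Put

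$$F(M)=(R\otimes M)\Big/\sum_{j=1}^lX_j(R\otimes M).$$

This is a functor from $A$-modules to graded $R$-modules with maps of degree $0$. In statements about Cohen–Macaulay (CM) modules we assume $M\neq0$.

Following Azumaya and Nakayama [AN], call $A$ *maximally central* if $A=\prod A_i$, where each $A_i/\operatorname{rad}A_i$ is simple, of dimension $n_i^2$ over its centre, and
$$\dim_kA_i\le n_i^2\dim_kZ(A_i).$$
Equality then holds automatically. If all $n_i$ equal $n$, call $A$ *equidimensional of degree $n$*.

We prove the three theorems of Popov's thesis [P3].

**Theorem 1.**

(a) *The functor $F$ is fully faithful, for every $A$ and $l$.*

(b) *If $l=1$, then $F$ is exact, and every $F(M)$ is CM of projective dimension $1$ and has a principal annihilator.*

(c) *If $A$ is maximally central, then $F$ is exact and $F(M)$ is CM for every indecomposable $M$. If $A$ is also equidimensional of degree $n$, then every $F(M)$ is CM of projective dimension $(l-1)n+1$.*

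**Theorem 2.** *Let $l\ge2$.*

(a) *$F(M)$ is CM if and only if $A/\operatorname{ann}M$ is an equidimensional maximally central algebra.*

(b) *If $F$ is exact, or if $F(M)$ is CM for every indecomposable $M$, then $A$ is maximally central. If $F(M)$ is CM for every $M$, then $A$ is also equidimensional.*

For integers $m\ge n\ge1$, put $c=m-n+1$ and

$$(d_0,b_0)=(0,n),\quad(d_1,b_1)=(1,m),\quad (d_i,b_i)=\left(n+i-1,\ \binom m{n+i-1}\binom{n+i-3}{n-1}\right)\quad(2\le i\le c).$$

**Theorem 3.** *Let $A$ be maximally central and equidimensional of degree $n$. Put $m=ln$ and $r=(\dim_kM)/n$. The minimal graded free resolution of $F(M)$ has terms $R(-d_i)^{rb_i}$ for $0\le i\le c$. The Hilbert series of $F(M)$ is*

$$r\,(1-z)^{c-\dim R}\sum_{i=0}^{n-1}\binom mi(n-i)z^i(1-z)^{n-1-i}.$$

*Its multiplicity is $r\binom m{n-1}$. Its Cohen–Macaulay type is $rb_c$, which equals $r\binom{m-2}{n-1}$ if $l\ge2$ and $rn$ if $l=1$.*

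### Previous proofs

For the quaternions, $F(A)$ is the module of the Cauchy–Fueter equations. Adams, Loustaunau, Palamodov and Struppa proved that it is CM [ALPS], and Adams and Loustaunau computed its invariants [AL]. Both papers use Gröbner bases. Golod observed that, after complexification, it is resolved by Buchsbaum–Rim complexes (see the introduction of [P3]).

The general theorems are due to Popov [P1, P2, P3]. His most compact account is [P3], where the proof of Theorem 2(a) first appeared. I know of no later proof.

### What is new

The statements are Popov's. The contribution of this paper is a simpler proof, which differs from his in four places.

1. **The direct theorem.** Popov constructs a regular sequence of minors by a Gröbner basis calculation, applies the Buchsbaum–Eisenbud acyclicity criterion, and inducts on length. We replace these steps by one change of variables, which gives the explicit formula (5) for $F$.

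2. **Separating the simple modules.** In the CM case, Popov uses three specializations of block triangular matrices, a comparison of Hilbert series, a reordering of composition series and an $\operatorname{Ext}^1$ computation. The exact case needs a separate syzygy computation. Proposition 7 treats both cases at once, using only supports and depth.

3. **Commutativity.** Popov uses two further specializations and a second Gröbner basis argument. Proposition 8 uses one system of parameters and one commutator.

4. **The annihilator for $l=1$.** An induction through associated primes is replaced by clearing denominators in an inverse matrix.

Several ideas are retained from [P3]: the reduction to matrix algebras over $\bar k$, the use of the Buchsbaum–Rim resolution, the resolution for $l=1$, and the insertion of an identity block before taking a commutator. So is the idea of splitting $F(M)$ by a codimension-two condition and returning to $M$ by full faithfulness. Lemma 6 is a module form of Hartshorne's connectedness argument [H]. The pair of linear forms in Proposition 8 is studied over division rings in [TK].

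No result of [P1, P2, P3] is assumed. Besides textbook algebra we use two classical facts, Lemmas 4 and 5, which Popov also uses. Both are proved in the appendix.

## 2. Preliminaries

### Classical facts

A bar denotes extension of scalars to an algebraic closure $\bar k$.

**Lemma 4** (for (ii), see [AN]).

(i) *If $k=\bar k$ and all simple $A$-modules have dimension $n$, then $A\cong\operatorname{Mat}_n(K)$ for some algebra $K$.*

(ii) *$A$ is maximally central if and only if $\bar A$ is a product of matrix algebras over commutative algebras. It is moreover equidimensional of degree $n$ if and only if $\bar A\cong\operatorname{Mat}_n(K)$ with $K$ commutative.*

**Lemma 5** (Buchsbaum–Rim [BR]). *Let $T$ be an $n\times m$ matrix of indeterminates, with $m\ge n$, and let $S=k[T]$. The $S$-module $C=\operatorname{coker}T$ has a graded free resolution $G_\bullet$ with $G_i=S(-d_i)^{b_i}$ for $0\le i\le c$.*

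We use the following standard properties of nonzero finitely generated graded $R$-modules $E$ [BH, Chapters 1–2]. Here $\mathfrak a$ is a proper homogeneous ideal, and $\operatorname{grade}(\mathfrak a,E)$ is the maximal length of an $E$-regular sequence in $\mathfrak a$.

- **(C1)** $E$ is CM if and only if $\operatorname{pd}E=\operatorname{codim}E$. A nonzero graded direct summand of a CM module is CM of the same dimension.
- **(C2)** If $E$ is CM, then $\operatorname{grade}(\mathfrak a,E)=\dim E-\dim E/\mathfrak aE$.
- **(C3)** The grade of $\mathfrak a$ on an extension of two modules is at least the smaller of its grades on them. In particular, an extension of CM modules of equal dimension is CM.
- **(C4)** If $E$ is CM and $p$ is a closed point of its support, then $E_p$ is CM of dimension $\dim E$. Hence every system of parameters of $E_p$ is a regular sequence on it.

### Change of algebra and of field

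We have $F=F(A)\otimes_A-$, so $F$ is additive and right exact. Also $F(M)_0=M$.

If $M$ is a module over a quotient $B$ of $A$, then $F(M)$ is obtained from the corresponding module for $B$ by adjoining polynomial variables. This does not affect exactness, codimension, Betti numbers or the CM property.

The formation of $F(M)$ and of $\operatorname{ann}M$ commutes with extension to $\bar k$. This extension does not change graded Betti numbers, Hilbert series or the CM property.

Moreover, $F$ is exact if and only if the functor $\bar F$ for $\bar A$ is exact. Exactness descends because $\bar k$ is faithfully flat over $k$. Conversely, if $F$ is exact, then $F(A)$ is a flat right $A$-module, since flatness can be tested on left ideals. Hence $\bar F(\bar A)=F(A)\otimes_A\bar A$ is flat over $\bar A$.

### Supports

Suppose $k=\bar k$. The fibre of $F(M)$ at $(a_1,\dots,a_l)$ is $M/\sum a_jM$, so

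$$\operatorname{Supp}F(M)=\Big\{(a_1,\dots,a_l):\sum a_jM\ne M\Big\}.\tag{1}$$

For a simple module $V$, put $D_V=\operatorname{Supp}F(V)$. The map $A\to\operatorname{End}_kV$ is onto, and so is $A\to\operatorname{End}_kV\times\operatorname{End}_kW$ for a simple module $W\not\cong V$. The $n\times m$ matrices of rank less than $n$ have codimension $m-n+1$. Hence

$$\operatorname{codim}D_V=(l-1)\dim_k V+1,\qquad \operatorname{codim}(D_V\cap D_W)=\operatorname{codim}D_V+\operatorname{codim}D_W.\tag{2}$$

Let $V_1,\dots,V_q$ be the composition factors of $M$, with repetitions. By right exactness, $F(M)$ has a filtration whose factors are quotients of the $F(V_i)$. It also maps onto $F(V)$ for each simple quotient $V$ of $M$. Thus

$$\Big(\prod_i\operatorname{ann}F(V_i)\Big)F(M)=0,\qquad D_V\subseteq\operatorname{Supp}F(M)\subseteq\bigcup_iD_{V_i}.\tag{3}$$

In particular,

$$\operatorname{codim}F(M)=(l-1)n+1\quad\text{if all }V_i\text{ have dimension }n.\tag{4}$$

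### Matrix algebras

Let $A=\operatorname{Mat}_n(K)$ and $m=ln$. Every $A$-module is a module of columns $M=N^n$, where the $K$-module $N=e_{11}M$ is an exact functor of $M$. Writing $l$ matrices side by side identifies $A^l$ with the space of $n\times m$ matrices over $K$. Then

$$F(M)=\operatorname{coker}\big((\theta_{ij}):(R\otimes N)(-1)^m\longrightarrow(R\otimes N)^n\big),$$

where the $\theta_{ij}\in R\otimes K$ are generic elements of $K$ in disjoint sets of variables.

## 3. Proofs of Theorems 1 and 3

**Proof of Theorem 1(a).** Since $F(M)_0=M$ generates $F(M)$, a map $F(M)\to F(M')$ is determined by its degree-zero part $f:M\to M'$. It suffices to show that $f$ is $A$-linear.

For $v\in M$, the map $1\otimes f$ sends the relation $X_1v$ to a relation $\sum X_jv_j$ with $v_j\in M'$. Evaluating at $(a,0,\dots,0)$ gives $f(av)=av_1$ for all $a\in A$. Taking $a=1$ gives $v_1=f(v)$. ∎

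**Proof of Theorem 1(b).** Let $X$ be the matrix of $X_1$ on $R\otimes M$. Its determinant takes the value $1$ at $1\in A$, so it is nonzero. Hence

$$0\to(R\otimes M)(-1)\xrightarrow{\,X\,}R\otimes M\to F(M)\to0$$

is a minimal free resolution, natural in $M$. The snake lemma shows that $F$ is exact. Since $\det X$ kills $F(M)$, the codimension and the projective dimension are both $1$, so $F(M)$ is CM.

A polynomial $g$ kills $F(M)$ if and only if $gX^{-1}$ has entries in $R$. So the annihilator is generated by the least common denominator of the entries of $X^{-1}$. ∎

**Proof of Theorem 1(c).** Modules and exact sequences over $\prod A_i$ decompose according to the factors, and an indecomposable module belongs to one factor. We may therefore assume that $A$ is equidimensional. After extending scalars, Lemma 4 gives $A=\operatorname{Mat}_n(K)$ with $K$ commutative.

Choose a basis $1,\kappa_1,\dots,\kappa_h$ of $K$. In the corresponding coordinates, $R=k[x,y]$ and

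$$\theta_{ij}=x_{ij}+\sum_{\alpha=1}^h\kappa_\alpha y_{ij\alpha}.$$

The substitution $x_{ij}\mapsto\theta_{ij}$, fixing $K$ and the $y$'s, is an invertible linear change of variables over the commutative ring $K$. So $R\otimes K$ is the polynomial ring $K[\theta,y]$.

Let $S=k[T]$ act on $R\otimes N$ by $T_{ij}\mapsto\theta_{ij}$. Then, as graded $S$-modules and naturally in $N$,

$$R\otimes N=K[\theta,y]\otimes_KN\cong S\otimes k[y]\otimes N.$$

Consequently

$$F(M)=C\otimes_S(R\otimes N)\cong C\otimes k[y]\otimes N,\tag{5}$$

which shows that $F$ is exact.

Since $R\otimes N$ is free over $S$, the complex $G_\bullet\otimes_S(R\otimes N)$ resolves $F(M)$. The actions of $R$ and $S$ commute, so this is a resolution by the free $R$-modules $R(-d_i)^{rb_i}$, where $r=\dim_kN$. It is minimal because the $d_i$ strictly increase. Thus $\operatorname{pd}F(M)=c=(l-1)n+1$. By (4) and (C1), $F(M)$ is CM. ∎

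**Proof of Theorem 3.** We have just found the minimal resolution. The type of a graded CM module over $R$ is its last Betti number. The Hilbert series is $r\,\pi(z)/(1-z)^{\dim R}$, where

$$\pi(z)=\sum_i(-1)^ib_iz^{d_i}=\sum_{j=0}^m\binom mj\binom{n-j}{n-1}(-z)^j.$$

Here $\binom{n-j}{n-1}$ is the coefficient of $w^{n-1}$ in $(1+w)^{n-j}$. It is $0$ for $2\le j\le n$, and $(-1)^{n-1}\binom{j-2}{n-1}$ for $j>n$. Thus $\pi(z)$ is the coefficient of $w^{n-1}$ in

$$(1+w)^n\Big(1-\frac z{1+w}\Big)^m=(1+w)^n\Big((1-z)+\frac{zw}{1+w}\Big)^m.$$

Expanding the right side gives
$$\pi(z)=\sum_{i=0}^{n-1}\binom mi(n-i)z^i(1-z)^{m-i},$$
as required. The multiplicity is the value of $r\,\pi(z)/(1-z)^c$ at $z=1$, namely $r\binom m{n-1}$. ∎

## 4. Proof of Theorem 2

Throughout this section $l\ge2$.

**Lemma 6.** *Let $E$ be an $R$-module and let $I,J$ be ideals with $IJE=0$. If $I+J$ contains an $E$-regular sequence $\xi,\eta$, then $E=(0:_EI)\oplus(0:_EJ)$.*

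*Proof.* Write $\xi=\xi'+\xi''$ and $\eta=\eta'+\eta''$, with $\xi',\eta'\in I$ and $\xi'',\eta''\in J$. For $v\in E$ we have
$$\eta\xi'v=\eta'\xi'v=\xi\eta'v.$$
Since $\eta$ is regular on $E/\xi E$, there is $w\in E$ with $\xi'v=\xi w$. Then $\xi Jw=J\xi'v=0$ and $\xi I(v-w)=I\xi''v=0$. Cancelling $\xi$ shows that $v=(v-w)+w$ lies in the sum of the two submodules. Their intersection is killed by $\xi$, so it is zero. ∎

**Proposition 7.** *Let $k=\bar k$ and let $M$ be indecomposable. Suppose that $F(M)$ is CM or that $F$ is exact. Then all composition factors of $M$ are isomorphic, and $F(M)$ is CM.*

*Proof.* Let $V$ be a simple quotient of $M$, and suppose that some composition factor $V_i$ is not isomorphic to $V$. Put

$$I=\prod_{V_i\cong V}\operatorname{ann}F(V_i),\qquad J=\prod_{V_i\not\cong V}\operatorname{ann}F(V_i).$$

By (3), $IJF(M)=0$. The zero set of $I+J$ is
$$Y=D_V\cap\bigcup_{V_i\not\cong V}D_{V_i}.$$
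For every simple module $U$, the set $Y\cap D_U$ lies in a finite union of sets $D_U\cap D_W$ with $W\not\cong U$. Since $l\ge2$, formula (2) gives

$$\dim(Y\cap D_U)\le\dim D_U-2.\tag{6}$$

We claim that $\operatorname{grade}(I+J,F(M))\ge2$.

- Suppose $F(M)$ is CM. By (6) and (3), $\dim Y\le\dim D_V-2\le\dim F(M)-2$. Apply (C2).
- Suppose $F$ is exact. Then $F(M)$ is an iterated extension of the $F(V_i)$. Each of these is CM, by Theorem 1(c) for the algebra $\operatorname{End}_kV_i$. Apply (6) and (C2) to each, and then (C3).

Lemma 6 now decomposes $F(M)$ into two graded summands, killed by $I$ and by $J$ respectively. Since $F$ is fully faithful and $M$ is indecomposable, one summand is zero. So $I$ or $J$ kills $F(M)$.

Choose $e\in A$ acting as $1$ on $V$ and as $0$ on the other simple modules. Neither $e$ nor $1-e$ acts invertibly on $M$. By (1), both $(e,0,\dots,0)$ and $(1-e,0,\dots,0)$ lie in $\operatorname{Supp}F(M)$. But the first point is not a zero of $I$, and the second is not a zero of $J$. This is a contradiction.

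Hence all $V_i$ are isomorphic to $V$. If $F$ is exact, then $F(M)$ is an iterated extension of copies of $F(V)$, so it is CM by (C3). ∎

**Proposition 8.** *Let $k=\bar k$, $A=\operatorname{Mat}_n(K)$ and $M=N^n$, where $N$ is a faithful $K$-module. If $F(M)$ is CM of codimension $c=(l-1)n+1$, then $K$ is commutative.*

*Proof.* Suppose that $a,b\in K$ do not commute. Note that $c\ge2$ and $ln=(n-1)+c$. Let $L\subseteq A^l$ be the affine subspace of $n\times ln$ matrices

$$\begin{pmatrix}1_{n-1}&0&0&0&\cdots&0\\0&t_1-sa&t_2-sb&t_3&\cdots&t_c\end{pmatrix},\qquad s,t_1,\dots,t_c\in k.$$

Since $a$ is not a scalar, $s,t_1,\dots,t_c$ are coordinates on $L$. So the ideal of $L$ is generated by $\dim R-c-1=\dim F(M)-1$ affine-linear equations. The quotient of $F(M)$ by these equations is

$$Q=N[s,t]\Big/\Big((t_1-sa)N[s,t]+(t_2-sb)N[s,t]+\sum_{i\ge3}t_iN[s,t]\Big).$$

The module $Q/sQ=N$ has finite length and is supported at the point $p\in L$ where $s=t_1=\dots=t_c=0$. Hence the equations of $L$, followed by a lift of $s$ to $R$, form a system of parameters of $F(M)_p$. By (C4), $s$ is a nonzerodivisor on $Q_p$.

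For $v\in N$, the element

$$s^2(ab-ba)v=(t_1-sa)(t_2-sb)v-(t_2-sb)(t_1-sa)v$$

of $N[s,t]$ maps to zero in $Q$. So $(ab-ba)v$ is zero in $Q_p$, and therefore in $Q_p/sQ_p=N$. This holds for every $v$, contradicting the faithfulness of $N$. ∎

**Proof of Theorem 2(a).** By Section 2 we may assume that $k=\bar k$ and that $M$ is faithful. The "if" direction is then Theorem 1(c).

Conversely, let $F(M)$ be CM and write $M=\bigoplus M_i$ with each $M_i$ indecomposable. By (C1), the $F(M_i)$ are CM of the same codimension. By Proposition 7, each $M_i$ has just one composition factor $U_i$ up to isomorphism. By (4), the common codimension equals $(l-1)\dim_k U_i+1$. So all $U_i$ have the same dimension $n$.

Since $M$ is faithful, $A$ embeds in a direct sum of copies of $M$, so every simple $A$-module is among the $U_i$. Lemma 4(i) gives $A=\operatorname{Mat}_n(K)$. Proposition 8 shows that $K$ is commutative, and Lemma 4(ii) finishes the proof. ∎

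**Proof of Theorem 2(b).** The last assertion is (a) with $M=A$.

For the first, let $P$ be an indecomposable projective $\bar A$-module. Under either hypothesis, $\bar F(P)$ is CM. Indeed, if $F$ is exact, then so is $\bar F$, and Proposition 7 applies. Under the other hypothesis we use (C1): by Krull–Schmidt, $P$ is a summand of $\bar M$ for some indecomposable summand $M$ of $A$.

By Proposition 7, every composition factor of $P$ is isomorphic to its simple top. So there are no nonzero maps between nonisomorphic indecomposable projectives. Write $\bar A=\bigoplus_PB_P$ as a left module, where $P$ runs over the isomorphism classes and $B_P$ is a direct sum of copies of $P$. Right multiplications are endomorphisms of this module, so they preserve each $B_P$. Thus $\bar A=\prod_PB_P$ as an algebra.

Each $\bar F(B_P)$ is CM, and $\bar A/\operatorname{ann}B_P=B_P$. By (a), each $B_P$ is a matrix algebra over a commutative algebra. By Lemma 4(ii), $A$ is maximally central. ∎

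## Appendix. Proofs of the two classical lemmas

**Proof of Lemma 4.** (i) The multiplicity of an indecomposable projective in $A$ is the dimension of its simple top. So $A\cong P^n$ as a left module, for some $P$. Hence $A\cong\operatorname{End}_A(P^n)^{\mathrm{op}}\cong\operatorname{Mat}_n(K)$, with $K=\operatorname{End}_A(P)^{\mathrm{op}}$.

(ii) First let $B$ be an algebra such that $B/\operatorname{rad}B$ is simple, of dimension $n^2$ over its centre $Z$. On a simple $\bar B$-module, $\operatorname{rad}B$ acts as zero and, by Schur's lemma, $Z$ acts through an embedding into $\bar k$. The module is therefore a simple module over $(B/\operatorname{rad}B)\otimes_Z\bar k\cong\operatorname{Mat}_n(\bar k)$, and has dimension $n$.

By (i), $\bar B=\operatorname{Mat}_n(K)$. Centres commute with field extension, so
$$\dim_kB=n^2\dim_{\bar k}K,\qquad \dim_kZ(B)=\dim_{\bar k}Z(K).$$
Thus $\dim_kB\le n^2\dim_kZ(B)$ holds exactly when $K$ is commutative, and it is then an equality. Taking $B=A_i$ proves "only if".

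Conversely, let $\bar A=\prod\operatorname{Mat}_{\nu_j}(K_j)$ with each $K_j$ commutative. Its quotients have the form $\prod\operatorname{Mat}_{\nu_j}(K_j/I_j)$, so its centre maps onto the centre of every quotient. Descending to $k$, we see that $Z(A)\to Z(A/\operatorname{rad}A)$ is onto. The kernel is nilpotent, so lifting idempotents gives $A=\prod A_i$ with each $A_i/\operatorname{rad}A_i$ simple, say of dimension $n_i^2$ over its centre.

Each $\bar A_i$ is a quotient of $\bar A$ whose simple modules all have dimension $n_i$. It is therefore an algebra of $n_i\times n_i$ matrices over a commutative algebra, and the required inequality holds. Finally, the $n_i$ are exactly the dimensions of the simple $\bar A$-modules, which gives the equidimensional statement. ∎

**Proof of Lemma 5** (by Kempf's method; see [G]). For $n=1$, take the Koszul complex. Let $n\ge2$. On $\mathbb P^{n-1}_S$, with homogeneous coordinates $u_i$, consider the $m$ sections $\sum_iu_iT_{ij}$ of $\mathcal O(1)$. On the chart $u_i\ne0$ they can replace the $i$th row of $T$ as polynomial variables, so they form a regular sequence.

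Their Koszul complex, twisted by $\mathcal O(1)$, therefore resolves a sheaf and has no hypercohomology in negative degrees. Its term in cohomological degree $-j$ is $\mathcal O(1-j)^{\binom mj}$, to which we give internal $S$-degree $j$. By the cohomology of line bundles on projective space, the first page of the hypercohomology spectral sequence lies in two rows:

- Row $0$ is $T:S(-1)^m\to S^n$, in columns $-1$ and $0$.
- Row $n-1$ has $S(-j)^{\binom mj\binom{j-2}{n-1}}$ in column $-j$, for $n+1\le j\le m$.

After the first page, the only possible differential goes from position $(-n-1,n-1)$ to $(-1,0)$. Every listed position except $(0,0)$ has negative total degree, so its term must vanish in the limit. Hence the upper row is exact except at its right end, where its cokernel is isomorphic to $\ker T$. Splicing the two rows and putting $i=j-n+1$ gives $G_\bullet$. ∎

## References

[AL] W. W. Adams and P. Loustaunau, *Analysis of the module determining the properties of regular functions of several quaternionic variables*, Pacific J. Math. 196 (2000), 1–15.

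[ALPS] W. W. Adams, P. Loustaunau, V. P. Palamodov and D. C. Struppa, *Hartog's phenomenon for polyregular functions and projective dimension of related modules over a polynomial ring*, Ann. Inst. Fourier 47 (1997), 623–640.

[AN] G. Azumaya and T. Nakayama, *On absolutely uni-serial algebras*, Jap. J. Math. 19 (1948), 263–273.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BR] D. A. Buchsbaum and D. S. Rim, *A generalized Koszul complex. II. Depth and multiplicity*, Trans. Amer. Math. Soc. 111 (1964), 197–224.

[G] M. Gudim, *On cohomology of complexes associated with a generic matrix*, arXiv:1412.5961.

[H] R. Hartshorne, *Complete intersections and connectedness*, Amer. J. Math. 84 (1962), 497–508.

[P1] O. N. Popov, *Modules over a polynomial ring obtained from representations of finite-dimensional associative algebras*, Sb. Math. 193 (2002), 423–443.

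[P2] O. N. Popov, *On modules over a polynomial ring obtained from representations of finite-dimensional associative algebras. II. The case of a non-perfect field*, Sb. Math. 195 (2004), 1309–1319.

[P3] O. N. Popov, *Modules over a polynomial ring obtained from representations of a finite-dimensional associative algebra*, Ph.D. thesis, English translation, arXiv:math/0511642.

[TK] Hoang Anh Tu and Huynh Viet Khanh, *Commutator syzygies and pure resolutions over central polynomial rings with division-ring coefficients*, arXiv:2611.32272.
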